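# A short proof of the Poonen-Stoll theorem on the Cassels-Tate pairing

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $(A,\lambda)$ be a principally polarized abelian variety over a global field. Poonen and Stoll found a class $c\in\text{Ш}(A)[2]$ that decides whether the Cassels-Tate pairing is alternating, and whether $\#\text{Ш}(A)$, if finite, is a square or twice a square. For the Jacobian of a curve of genus $g$, they showed that the answer to the second question is given by the parity of the number of places at which the curve has no rational divisor of degree $g-1$.

We prove these results in their original generality from a single definition of the pairing. For Jacobians, one 2-cocycle, read off from a Poincaré divisor, computes both the global pairing and the local Tate pairing. It replaces the Albanese-Picard pairing, Lang's reciprocity law, the comparison of definitions, and the appeal to Lichtenbaum's theorems.

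## Contents

1. Introduction
2. Notation
3. The local and global pairings
4. The pairing on the diagonal
5. The structure of the Shafarevich-Tate group
6. The cocycle of a Poincaré divisor
7. Counting deficient places

## 1. Introduction

Let $A$ be an abelian variety over a global field $k$, with dual $A^\vee$. The work of Cassels [Ca] and Tate [Ta2] provides a pairing
$$\langle\ ,\ \rangle:\text{Ш}(A)\times\text{Ш}(A^\vee)\longrightarrow\mathbf Q/\mathbf Z$$
whose kernels are the maximal divisible subgroups. A polarization $\lambda$ turns it into a pairing $\langle a,b\rangle_\lambda=\langle a,\lambda b\rangle$ on $\text{Ш}(A)$. This is alternating for elliptic curves, and more generally when $\lambda$ comes from a rational divisor. Flach [Fl] proved antisymmetry without that hypothesis.

Poonen and Stoll [PS] determined what happens in general. They attached to $\lambda$ a class $c_\lambda\in\text{Ш}(A^\vee)[2]$ and proved that
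$$\langle a,\lambda a\rangle=\langle a,c_\lambda\rangle\qquad\text{for all }a\in\text{Ш}(A).\tag{1}$$
If $\lambda$ is principal and $c=\lambda^{-1}c_\lambda$, it follows that $\#\text{Ш}(A)$, when finite, is a square if $\langle c,c\rangle_\lambda=0$ and twice a square otherwise. For the Jacobian of a curve $X$ of genus $g$ they obtained
$$c=[\mathrm{Pic}^{g-1}_{X/k}],\qquad\langle c,c\rangle_\lambda=N/2.\tag{2}$$
Here $N$ counts the *deficient* places, those $v$ for which $X$ has no $k_v$-rational divisor of degree $g-1$. These statements together are what we call the Poonen-Stoll theorem. Morgan and Smith [MS] have since reproved (1) in characteristic other than 2, using theta groups and a pairing for finite Galois modules. We know of no earlier proof of the formula for $\langle c,c\rangle_\lambda$ besides the original one.

Most of the work in the original proof goes into that formula. A second pairing is built from 0-cycles and divisors, using Lang reciprocity [PS, §3.2]. It is compared with the usual pairing [PS, Props. 31, 32] and evaluated by a cup product computation [PS, §7]. The resulting local terms are then found from Lichtenbaum's theorems [Li] on the period, index and relative Brauer group of a curve over a local field.

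We avoid all four steps by working on $\mathrm{Pic}^n_{X/k}$ instead of on $X$. Comparing a Poincaré divisor with its Galois conjugates produces a 2-cocycle of functions on $\mathrm{Pic}^n_{X/k}$. This is exactly the input that the usual definition of the pairing asks for, and its values at local points are evident from its construction. For $n=0$ the same cocycle computes the local Tate pairing, and this determines the local terms.

Sections 2 and 3 list what we assume: standard geometry of abelian varieties and Jacobians, and the local and global duality theorems. All of this is assumed in [PS] too. Sections 4 and 5 prove (1) and its consequences. There the arguments of [PS, §§4–6] were already short, and we only condense them. The new proof of (2) occupies Sections 6 and 7. Nowhere do we restrict the characteristic or assume that $\text{Ш}$ is finite. We do not revisit the applications in [PS, §§9–10].

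## 2. Notation

For a field $K$, let $K^s$ be a separable closure and $G_K$ its Galois group. All varieties are smooth, projective and geometrically integral, and $V^s$ means $V\times_KK^s$. Picard and Brauer groups are written additively. We write $(f)$ for the divisor of a function and $[D]$ for the class of a divisor. Cochains are continuous, and $d$ is the coboundary. Thus $(dx)_\sigma={}^\sigma x-x$, and for a 1-cochain of functions, $(dh)_{\sigma,\tau}=h_\sigma\,{}^\sigma h_\tau/h_{\sigma\tau}$.

Local fields include $\mathbf R$ and $\mathbf C$. We embed their Brauer groups in $\mathbf Q/\mathbf Z$ by the invariant. A statement holds for *general* points if it holds for all points of some dense Zariski open set. Over a local field $K$, a nonempty $V(K)$ is Zariski dense by the implicit function theorem, so it contains general points.

Let $Y$ be a principal homogeneous space of an abelian variety $A$ over $K$. Its class $[Y]\in H^1(K,A)$ is that of $dy$, for any $y\in Y(K^s)$. The isomorphism $t_y:A^s\to Y^s$, $a\mapsto y+a$, gives identifications
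$$\mathrm{Pic}^0(Y^s)=A^\vee(K^s),\qquad\mathrm{NS}(Y^s)=\mathrm{NS}(A^s).$$
They do not depend on $y$, and hence respect $G_K$. We view $\lambda\in\mathrm{NS}(A^s)^{G_K}$ as the $K$-homomorphism $A\to A^\vee$ given by $a\mapsto t_a^*\mathcal M-\mathcal M$, where $\mathcal M\in\mathrm{Pic}(A^s)$ is any lift of $\lambda$. Pullback by $-1$ acts as $-1$ on $\mathrm{Pic}^0(A^s)$ and trivially on $\mathrm{NS}(A^s)$. See [Mu, §8] for these facts.

For a curve $X$ of genus $g$ over $K$, put $P^n=\mathrm{Pic}^n_{X/K}$ and $J=P^0$. Then $P^n(K)$ is the set of $G_K$-invariant divisor classes of degree $n$ on $X^s$, and $[P^n]=n[P^1]$. The canonical principal polarization $\lambda$ of $J$ is the Néron-Severi class of the $K$-rational theta divisor $\Theta\subset P^{g-1}$.

A *Poincaré divisor* is a divisor $D$ on $(X\times P^n)^s$ whose class restricts to $L$ on $X\times\{L\}$ for every geometric point $L$ of $P^n$. Such divisors exist, because $X(K^s)\ne\emptyset$. Their class is unique up to a pullback from $\mathrm{Pic}((P^n)^s)$. The autoduality of the Jacobian [Mi1, §6] says that for $x,x'\in X(K^s)$,
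$$[D]|_{\{x'\}\times P^n}-[D]|_{\{x\}\times P^n}=-\lambda(x'-x)\quad\text{in }J^\vee(K^s).\tag{3}$$
(Translation reduces this to the case $n=0$. The sign will play no role.)

Finally we recall the obstruction homomorphism
$$\beta:\mathrm{Pic}(X^s)^{G_K}\longrightarrow\mathrm{Br}(K).$$
Given $L$, choose a divisor $Z$ in the class $L$ and a 1-cochain of functions $h$ with $(h)=dZ$. Then $dh$ takes values in $K^{s*}$, and $\beta(L)$ is its class. By Hilbert's Theorem 90 for $K^s(X)/K(X)$, we have $\beta(L)=0$ if and only if $L$ contains a $K$-rational divisor.

## 3. The local and global pairings

Let $Y$ be a principal homogeneous space of $A$ over $K$, and let $b\in H^1(K,A^\vee)$. We say that a cocycle $f\in Z^2(G_K,K^s(Y)^*)$ *represents $b$ on $Y$* if
$$(f)=dE$$
for some $E\in C^1(G_K,\mathrm{Div}^0(Y^s))$ such that the cocycle $\sigma\mapsto[E_\sigma]$ has class $b$. In that case $f^m$ represents $mb$. If $K'$ is an extension of $K$ and $y\in Y(K')$ is general, then restricting $f$ to $G_{K'}$ and evaluating at $y$ gives a class $f(y)\in\mathrm{Br}(K')$.

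3.1. *The Tate pairing.* Let $K$ be local. Tate's bilinear pairing $A(K)\times H^1(K,A^\vee)\to\mathbf Q/\mathbf Z$ is given by
$$(y-y',\,b)=f(y)-f(y'),\tag{4}$$
where $f$ represents $b$ on $A$ and $y,y'\in A(K)$ are general. Every point of $A(K)$ is such a difference. We need the following half of *local duality*: if $(a,b)=0$ for all $a\in A(K)$, then $b=0$. See [Ta1] and [Mi2, I.3.4, I.3.7, III.7.8].

3.2. *The Cassels-Tate pairing.* Let $k$ be global, and let $[Y]\in\text{Ш}(A)$ and $b\in\text{Ш}(A^\vee)$. The homogeneous space definition [Mi2, Remark I.6.11] reads
$$\langle[Y],b\rangle=\sum_vf(y_v),\tag{5}$$
where $f$ represents $b$ on $Y$ and each $y_v\in Y(k_v)$ is general. Almost all terms vanish, and the sum is bilinear and independent of the choices.

Write $\text{Ш}_{\rm div}$ for the maximal divisible subgroup, and put $\text{Ш}_{\rm nd}=\text{Ш}/\text{Ш}_{\rm div}$. The latter is a torsion group with finite primary components. *Global duality* states that the kernels of the pairing are $\text{Ш}(A)_{\rm div}$ and $\text{Ш}(A^\vee)_{\rm div}$. See [Ta2] and [Mi2, I.6.13, III.9.5], together with [HS] and [GA]. Global duality is not used in the proofs of (1) and (2).

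## 4. The pairing on the diagonal

Let $A$ be an abelian variety over a field $K$, and let $\lambda\in\mathrm{NS}(A^s)^{G_K}$. We do not assume that $\lambda$ is a polarization. Define $c_\lambda\in H^1(K,A^\vee)$ to be the class of $d\mathcal M$, for any lift $\mathcal M\in\mathrm{Pic}(A^s)$ of $\lambda$. Since $A$ has a rational point, $c_\lambda$ vanishes exactly when $\lambda$ comes from a $K$-rational divisor. The lift $(-1)^*\mathcal M$ gives the cocycle $-d\mathcal M$, so $2c_\lambda=0$.

LEMMA 1. *Let $Y$ be a principal homogeneous space of $A$, and let $D$ be a divisor on $Y^s$ with Néron-Severi class $\lambda$. Then the cocycle $d[D]$ has class $c_\lambda-\lambda[Y]$ in $H^1(K,A^\vee)$. In particular, the constant cocycle $1$ represents $c_\lambda-\lambda[Y]$ on $Y$.*

*Proof.* Choose $y\in Y(K^s)$, and put $\mathcal L=[D]$ and $\mathcal M=t_y^*\mathcal L$. Then
$${}^\sigma\mathcal M-\mathcal M=t_{{}^\sigma y}^*({}^\sigma\mathcal L-\mathcal L)+(t_{{}^\sigma y}^*\mathcal L-t_y^*\mathcal L),$$
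which says that $d\mathcal M=d\mathcal L+\lambda(dy)$. For the last assertion take $E=dD$, so that $dE=0$. □

THEOREM 2. *Let $A$ be an abelian variety over a global field $k$, and let $\lambda\in\mathrm{NS}(A^s)^{G_k}$. Then $c_\lambda\in\text{Ш}(A^\vee)[2]$, and $\langle a,\lambda a\rangle=\langle a,c_\lambda\rangle$ for every $a\in\text{Ш}(A)$.*

*Proof.* Apply Lemma 1 over $k_v$ with $Y=A$. By (4), $c_\lambda$ pairs trivially with $A(k_v)$, so it vanishes at $v$ by local duality. Now apply the lemma over $k$ with $[Y]=a$. By (5), $\langle a,c_\lambda-\lambda a\rangle=0$. □

COROLLARY 3. *The pairing $\langle\ ,\ \rangle_\lambda$ is antisymmetric. It is alternating exactly when $c_\lambda\in\text{Ш}(A^\vee)_{\rm div}$.*

*Proof.* By Theorem 2, $\langle a,a\rangle_\lambda$ is additive in $a$, which gives antisymmetry. The second claim follows from Theorem 2 and global duality. □

## 5. The structure of the Shafarevich-Tate group

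In this section $\lambda$ is a principal polarization. Put $M=\text{Ш}(A)_{\rm nd}$, write $\langle\ ,\ \rangle$ for the nondegenerate pairing on $M$ induced by $\langle\ ,\ \rangle_\lambda$, and let $c\in M$ be the image of $\lambda^{-1}c_\lambda$. By Theorem 2 there is a homomorphism $q:M\to\mathbf Z/2$ with
$$\langle x,x\rangle=\langle x,c\rangle=q(x)/2.$$
The modified pairing of [PS, §6] is $\langle x,y\rangle^c=\langle x,\,y+q(y)c\rangle$.

THEOREM 4. *Exactly one of the following holds, for some abelian group $T$.*

1. *$\langle c,c\rangle=0$, the pairing $\langle\ ,\ \rangle^c$ is alternating and nondegenerate on $M$, and $M\cong T\times T$.*
2. *$\langle c,c\rangle=\frac12$, $M=\{0,c\}\oplus c^\perp$, both pairings are alternating and nondegenerate on $c^\perp$, and $M\cong\mathbf Z/2\times T\times T$.*

*In case 1, every $M[n]$ and every primary component of $M$ has square order. The same is true in case 2, except that the 2-primary component and the $M[n]$ with $n$ even have order twice a square. In case 2, $M$ admits no nondegenerate alternating pairing.*

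*Proof.* We have $\langle x,x\rangle^c=(q(x)+q(x)^2)/2=0$. If $q(c)=0$, then $y\mapsto y+q(y)c$ is an involution, so $\langle\ ,\ \rangle^c$ is nondegenerate. If $q(c)=1$, then $M$ is the orthogonal sum of $\{0,c\}$ and $c^\perp=\ker q$, and the two pairings agree on $c^\perp$. A finite abelian group with a nondegenerate alternating pairing is a product of two isomorphic groups. Applying this to each primary component gives the remaining claims. □

*Remark.* Theorem 8 of [PS] also gives a normal form in case 1 when $c\neq0$. It is obtained as follows.

Choose $b$ of least order with $q(b)=1$. That order is $2^n$ for some $n\ge1$. By minimality $c\in M[2^{n-1}]^\perp=2^{n-1}M$, say $c=2^{n-1}a$. As $2^{n-1}\langle a,b\rangle=\frac12$, we may multiply $a$ by an odd integer to get $\langle a,b\rangle=2^{-n}$. Also $\langle b,b\rangle=\frac12$. Finally $\langle a,a\rangle=0$: for $n=1$ because $a=c$, and for $n>1$ because $\langle a,a\rangle=\langle a,c\rangle=2^{n-1}\langle a,a\rangle$.

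These values show that $a,b$ form a basis of a nondegenerate subgroup $V\cong(\mathbf Z/2^n)^2$. Hence $M=V\oplus V^\perp$, and the pairing is alternating on $V^\perp$ since $c\in V$.

## 6. The cocycle of a Poincaré divisor

From now on $\lambda$ is the canonical polarization of the Jacobian $J$ of a curve $X$.

PROPOSITION 5. *Let $X$ be a curve over any field $K$, and let $n\in\mathbf Z$. There is a cocycle $f$ representing $-\lambda[P^1]$ on $P^n$ such that*
$$f(L)=\beta(L)\in\mathrm{Br}(K')$$
*for every extension $K'$ of $K$ and general $L\in P^n(K')$.*

*Proof.* Fix $x\in X(K^s)$ and a Poincaré divisor $D$ whose class is trivial on $\{x\}\times P^n$. Each ${}^\sigma D$ is again a Poincaré divisor, so
$${}^\sigma D-D=(h_\sigma)-X\times E_\sigma\tag{6}$$
for some function $h_\sigma$ on $(X\times P^n)^s$ and some divisor $E_\sigma$ on $(P^n)^s$. Choose these to depend only on ${}^\sigma D$, so that $h$ and $E$ are continuous. Put $f=dh$.

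Applying $d$ to (6) gives $(dh)=X\times dE$. So the $f_{\sigma,\tau}$ have no zeros or poles on the generic fibre of $X\times P^n\to P^n$, and are therefore functions on $(P^n)^s$. They satisfy $df=0$ and $(f)=dE$.

Restrict the classes in (6) to $\{{}^\sigma x\}\times P^n$, where $[{}^\sigma D]$ is trivial. By (3),
$$[E_\sigma]=[D]|_{\{{}^\sigma x\}\times P^n}=-\lambda({}^\sigma x-x).$$
Hence $f$ represents $-\lambda[P^1]$.

Now restrict (6) to $X\times\{L\}$. For general $L\in P^n(K')$, this curve is not contained in the support of any of the finitely many conjugates of $D$ and of the $X\times E_\sigma$. Then $D$ cuts out a divisor $Z$ in the class $L$, and (6) becomes ${}^\sigma Z-Z=(h_\sigma(\cdot,L))$ for $\sigma\in G_{K'}$. By definition, $\beta(L)$ is the class of $dh(\cdot,L)$, which is $f(L)$. □

*Remark.* The Brauer class obstructing a rational Poincaré bundle is a familiar object; see for instance [Ma]. For $n=0$, Proposition 5 amounts to Lichtenbaum's identification [Li] of $\beta|_{J(K)}$ with the Tate pairing against $[P^1]$. For homogeneous spaces of abelian varieties, Çiperiani and Krashen [CK, §3.2] express the analogous map as the specialization of a Brauer class. What we add is the use of the class on every $P^n$ as the input to (5).

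## 7. Counting deficient places

It remains to compute the local values of $\beta$. The first lemma is a variant of a classical Riemann-Roch argument; compare [Li].

LEMMA 6. *If $K$ is any field and $L\in P^n(K)$, then $2n\beta(L)=0$.*

*Proof.* Take $Z$ and $h$ as in the definition of $\beta(L)$. The maps $T_\sigma(u)=h_\sigma\,{}^\sigma u$ are semilinear automorphisms of $H^0(X^s,\mathcal O(Z))$, and $T_\sigma T_\tau=(dh)_{\sigma,\tau}T_{\sigma\tau}$. Taking determinants in a fixed basis shows that $\ell(L)\beta(L)=0$, where $\ell(L)$ is the dimension of this space.

Apply this to $H+L$ and $H-L$, where $H$ is the class of a $K$-rational divisor of large degree. Since $\beta(H\pm L)=\pm\beta(L)$, the class $\beta(L)$ is killed by $\ell(H+L)-\ell(H-L)=2n$. □

LEMMA 7. *Let $K$ be a local field and let $L\in P^n(K)$. Then $n\beta(L)=0$ if $X$ has a $K$-rational divisor of degree $n$, and $n\beta(L)=\frac12$ otherwise.*

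*Proof.* Let $e$ be the order of $[P^1]$, so that $P^m(K)\ne\emptyset$ exactly when $e\mid m$. By (4) and Proposition 5 in degree $0$, the restriction of $\beta$ to $J(K)$ is the Tate pairing with $-\lambda[P^1]$. By local duality this character has order $e$. Thus
$$\beta(J(K))=e^{-1}\mathbf Z/\mathbf Z.\tag{7}$$

Choose $L_0\in P^e(K)$ and write $n=re$. The element $\varepsilon=e\beta(L_0)$ is killed by 2, by Lemma 6. Since $L-rL_0\in J(K)$, (7) gives $e\beta(L)=r\varepsilon$. Therefore
$$n\beta(L)=r^2\varepsilon=r\varepsilon=e\beta(L).$$
This element lies in $\{0,\frac12\}$. By (7) it is zero if and only if $\beta(L)\in\beta(J(K))$, that is, if and only if $\beta$ has a zero on $L+J(K)=P^n(K)$. Such a zero is the same thing as the class of a $K$-rational divisor of degree $n$. □

THEOREM 8. *Let $X$ be a curve over a global field $k$, and suppose that $[P^n]\in\text{Ш}(J)$. Then the number $N_n$ of places $v$ at which $X$ has no $k_v$-rational divisor of degree $n$ is finite, and*
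$$\langle[P^n],[P^n]\rangle_\lambda=N_n/2\in\mathbf Q/\mathbf Z.$$

*Proof.* With $f$ as in Proposition 5, the cocycle $f^{-n}$ represents $\lambda[P^n]$ on $P^n$. Choose general points $L_v\in P^n(k_v)$. By (5) the pairing equals $-\sum_vn\beta(L_v)$, a sum with finitely many nonzero terms. Lemma 7 evaluates each term. □

COROLLARY 9. *Let $X$ be a curve of genus $g$ over a global field, with $N$ deficient places. Then $c=\lambda^{-1}c_\lambda$ equals $[P^{g-1}]$, and $\langle c,c\rangle_\lambda=N/2$. Hence $\text{Ш}(J)_{\rm nd}$ has the form $T\times T$ if $N$ is even, and $\mathbf Z/2\times T\times T$ if $N$ is odd. If $\text{Ш}(J)$ is finite, its order is accordingly a square or twice a square.*

*Proof.* Lemma 1, applied to the rational divisor $\Theta$ on $P^{g-1}$, gives $c_\lambda=\lambda[P^{g-1}]$. This class is locally trivial by Theorem 2. Now apply Theorem 8 with $n=g-1$, and then Theorem 4. □

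*Remark.* Equation (7) is due to Lichtenbaum, and the passage to a class of degree $e$ in Lemma 7 follows the proof of [PS, Theorem 11]. That proof quotes three results from [Li]: equation (7), the determination of the full image of $\beta$, and the fact that the index is $e$ or $2e$. Here the first comes out of Proposition 5, and the other two are not needed.
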